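\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\supp}{\operatorname{supp}}

\title{On Hadamard States for Maxwell's Equations with Timelike Boundary and on Black Holes in a Box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quantized Maxwell $k$-forms on an arbitrary globally hyperbolic spacetime with timelike boundary, subject to $\delta\dd$-tangential or $\delta\dd$-normal boundary conditions. First we prove that the algebra of observables always admits a pure quasifree state which is Hadamard up to the boundary. No stationarity, compactness, bounded geometry, convexity or topological hypothesis is needed. The field-strength two-point functions of any two Hadamard states differ by a kernel which is smooth up to the boundary. We then show that a boundary can prevent every such state from being invariant under the symmetries of the background. On Kruskal spacetime with static walls of arbitrary shape, an invariant state which is Hadamard near the bifurcation sphere can exist only if the walls in the two exterior regions are exact mirror images and carry the same boundary conditions. This holds for the electromagnetic field and for the Klein--Gordon field of any mass. In particular it proves the conjecture of Kay and Lupo that a Kruskal black hole in a single box has no invariant Hadamard state.
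\end{abstract}

\section{Introduction}

Reflecting walls enter quantum electromagnetism in the Casimir effect, in the radiation of moving mirrors and in the thermodynamics of black holes, where a box is needed to keep the hole in equilibrium with its radiation. A rigorous description of these systems requires an algebra of observables and a class of physical states. The states are selected by the Hadamard condition \cite{KW,Rad}, on which the renormalization of the stress-energy tensor and of perturbative interactions rests.

On globally hyperbolic spacetimes with timelike boundary \cite{AFS}, the algebra was constructed by Dappiaggi, Drago and Longhi \cite{DDL}. They treated Maxwell $k$-forms with two boundary conditions, each with its own gauge group. Their construction assumes the existence of Green operators, which they verified on ultrastatic spacetimes of bounded geometry, and it does not address states. The classical theory has since been developed for Friedrichs systems \cite{GM} and for the Faraday tensor \cite{DGM}.

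When the boundary is empty, Hadamard states for the vector potential were constructed under topological restrictions in \cite{FP} and in general by Murro and Schmid \cite{MS}. The photon field in the presence of static obstacles is treated in \cite{Str}, and Hadamard states are studied in connection with edge modes in \cite{FJR}. On general spacetimes with timelike boundary the closest result is that of Contini and Strohmaier \cite{CS}, who obtained Hadamard states for the Klein--Gordon field with Dirichlet conditions; see also \cite{CDJ} for Robin conditions. For a gauge field one has to secure in addition gauge invariance and positivity, with no mass to control low frequencies.

Our first result, Theorem \ref{thm:existence}, settles the existence problem for the algebras of \cite{DDL}. \emph{On every globally hyperbolic spacetime with timelike boundary, in every form degree and for both boundary conditions, there is a pure quasifree state which is Hadamard up to the boundary.} The condition may differ from one component of the boundary to another. Proposition \ref{prop:unique} shows that the singularities of the field strength, including those at the boundary, are the same in all Hadamard states.

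The next question is whether the state can share the symmetries of the spacetime. On a spacetime with a bifurcate Killing horizon, invariance and the Hadamard condition single out the Hartle--Hawking--Israel state \cite{KW}. For scalar fields its existence was proved in \cite{San,Ger}, without boundary and assuming an isometry which interchanges the two exterior regions. Following \cite{Kay}, Kay and Lupo \cite{KL} conjectured that the massive or massless Klein--Gordon field has no invariant Hadamard state on Kruskal spacetime when a spherical Dirichlet wall is placed in one exterior region only. They proved an analogue for the massless field on two-dimensional Minkowski spacetime with an accelerated mirror. To our knowledge the conjecture has remained open.

Our second result, Theorem \ref{thm:rigidity}, proves it in a stronger form and extends it to electromagnetism. \emph{For static walls of any shape, an invariant Hadamard state can exist only if the two exterior regions, with their boundary conditions, are mirror images of each other.} Thus a single conducting body outside the black hole, however small or distant, excludes such a state.

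The existence proof uses the deformation argument of Fulling, Narcowich and Wald \cite{FNW}. As in \cite{MS}, positivity comes from removing the gauge freedom on a Cauchy surface. As in \cite{CS}, we propagate only the sign of the frequency, not individual singularities. For Maxwell's equations this is elementary, because in suitable variables both the spatial operator and the boundary conditions are independent of time. The proof of the second result uses two classical ideas, the scaling limit at the horizon \cite{KW} and wave packets holomorphic in a Kruskal coordinate \cite{Unr}. We turn them into a constraint on the \emph{classical} propagator, which forces the two exterior regions to reflect waves in the same way. The quantum field is never restricted to the horizon, and no decay of solutions or asymptotic completeness is needed.

Two limitations should be stated. The Hadamard condition at the boundary is formulated in a fixed, but arbitrary, splitting of the spacetime; in the interior it implies the usual invariant condition, which is all that Theorem \ref{thm:rigidity} uses. Moreover, we do not prove the converse of Theorem \ref{thm:rigidity}, namely that symmetric walls admit an invariant state.

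Section \ref{sec:geo} fixes the setting. Section \ref{sec:had} constructs the states, and Section \ref{sec:box} treats black holes in a box. Appendix \ref{app:green} derives the Green operators from \cite{GM}, and Appendix \ref{app:walls} shows that the propagator near the horizon determines the walls.

\section{Geometric Setting}\label{sec:geo}

Let $(M,g)$ be a connected, oriented, globally hyperbolic spacetime of dimension $m\ge2$ with timelike, possibly empty, boundary. By \cite{AFS}, global hyperbolicity is equivalent to the existence of a Cauchy surface, and it allows us to write
\[
M=\RR\times\Sigma,\qquad \partial M=\RR\times\partial\Sigma,\qquad g=-\mathsf N^2\dd\tau^2+h_\tau ,
\]
each level set of $\tau$ being a Cauchy surface. We fix such a splitting. Compact supports may meet $\partial M$. A form is \emph{spacelike compact} if it is supported in $J^+(K)\cup J^-(K)$ for a compact $K$.

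We write $(\cdot,\cdot)$ for the bilinear pairing of forms, $\Box=\dd\delta+\delta\dd$, and $\mathrm t,\mathrm n$ for the tangential and normal traces on $\partial M$. They satisfy
\begin{equation}\label{eq:stokes}
(\dd\alpha,\beta)-(\alpha,\delta\beta)=(\mathrm t\alpha,\mathrm n\beta)_\partial,\qquad
\mathrm t\,\dd=\dd_\partial\mathrm t,\qquad \mathrm n\,\delta=-\delta_\partial\mathrm n .
\end{equation}
We split $\partial M=\partial_1M\sqcup\partial_2M$ into two unions of connected components. We denote by $\mathrm t_1$ the tangential trace on $\partial_1M$ and by $\mathrm n_2$ the normal trace on $\partial_2M$. The $\delta\dd$-tangential case of \cite{DDL} is $\partial_2M=\emptyset$, and the $\delta\dd$-normal case is $\partial_1M=\emptyset$.

Choose a complete Riemannian metric $h_*$ on $\Sigma$ such that
\begin{equation}\label{eq:hstar}
h_*\ge \mathsf N^{-2}h_\tau\qquad\text{for }-1\le\tau\le0 .
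\end{equation}
On $\Sigma$, the space $L^2$, its product $\langle\cdot,\cdot\rangle$, the codifferential $\delta_*$ and the normal trace refer to $h_*$. We decompose $(k+1)$-forms as $F=\dd\tau\wedge E+B$, and define positive bundle endomorphisms $\varepsilon,\nu$ by requiring, for real forms,
\[
(F,F')=\int\big(\langle B,\nu B'\rangle-\langle E,\varepsilon E'\rangle\big)\,\dd\tau .
\]
By \eqref{eq:stokes}, the conditions $\dd F=0$, $\mathrm t_1F=0$ and the conditions $\delta F=0$, $\mathrm n_2F=0$ read respectively
\begin{align}
\partial_\tau B-\dd_\Sigma E&=0,& \dd_\Sigma B&=0,& \mathrm t_1E&=0,& \mathrm t_1B&=0,\label{eq:closed}\\
\partial_\tau(\varepsilon E)+\delta_*(\nu B)&=0,& \delta_*(\varepsilon E)&=0,& \mathrm n_2(\nu B)&=0,& \mathrm n_2(\varepsilon E)&=0.\label{eq:coclosed}
\end{align}

We shall measure positive and negative frequencies separately. For $u:\RR\to L^2$ let $\hat u(\lambda)=\int e^{-i\lambda\tau}u(\tau)\dd\tau$. For integers $s\ge r$ put
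\[
\|u\|_{s,r}^2=\int_0^\infty(1+\lambda^2)^s\|\hat u(\lambda)\|^2\dd\lambda+\int_{-\infty}^0(1+\lambda^2)^r\|\hat u(\lambda)\|^2\dd\lambda,
\qquad \|u\|_s=\|u\|_{s,s}.
\]
These norms apply to forms on $M$ through their components $(E,B)$, and they involve no spatial derivatives. A family is \emph{$(s,r)$-bounded} on an open interval $I$ if $\|\chi u\|_{s,r}$ is bounded on the family for each $\chi\in C_c^\infty(I)$. It has \emph{controlled supports} if, over each bounded time interval, its supports lie in a fixed compact set.

Let $\Pi$ be convolution in $\tau$ with $\frac12\delta_0+\frac{i}{2\pi}\,\mathrm{pv}\,(\vartheta(\tau)/\tau)$, where $\vartheta\in C_c^\infty(\RR)$ is real, even and equal to $1$ near $0$. The Fourier multiplier of $\Pi$ differs from the indicator function of $\{\lambda>0\}$ by a rapidly decreasing function. Hence
\begin{equation}\label{eq:Pi}
\|u\|_{s,r}\asymp\|\Pi u\|_s+\|u\|_r,\qquad \|(1-\Pi)u\|_{s,r}\le C\|u\|_r,\qquad \overline{\Pi u}=(1-\Pi)\bar u .
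\end{equation}
If $W$ is a smooth bundle map on $M$, then $[W,\Pi]$ acts pointwise on $\Sigma$ and has a smooth, properly supported kernel in $(\tau,\tau')$. On families with controlled supports it therefore turns $(r,r)$-boundedness on $\RR$ into $(s,s)$-boundedness for every $s$. In particular, multiplication by $W$ preserves $(s,r)$-boundedness of such families.

\section{Hadamard States for Maxwell's Equations}\label{sec:had}

\subsection{Green operators and observables}

Let $D=\dd+\delta$, acting on forms of all degrees. We impose on $D$ and on $\Box$, respectively, the boundary conditions
\begin{align}
&\mathrm t_1\omega=0,\quad \mathrm n_2\omega=0;\label{eq:bcD}\\
&\mathrm t_1\omega=0,\quad \mathrm t_1\delta\omega=0,\quad \mathrm n_2\omega=0,\quad \mathrm n_2\dd\omega=0.\label{eq:bcBox}
\end{align}
The following statement is proved in Appendix \ref{app:green}. It contains the part of the standing assumption of \cite{DDL} which is used there for the Maxwell operator.

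\begin{proposition}\label{prop:green}
Let $\mu\ge0$. The operator $D$ with \eqref{eq:bcD}, and the operator $\Box+\mu^2$ with \eqref{eq:bcBox}, have continuous retarded $(+)$ and advanced $(-)$ Green operators $S^\pm$ and $G^\pm$. To a compactly supported source $\alpha$ they assign the unique smooth spacelike compact solution vanishing for $\mp\tau\gg0$, and this solution is supported in $J^\pm(\supp\alpha)$. The operators $G^\pm$ are real, preserve the degree and are transposes of each other.
\end{proposition}

In this section $\mu=0$ and $G=G^+-G^-$. As in \cite[Sec.~3.1]{DDL},
\begin{equation}\label{eq:commute}
G^\pm\dd\alpha=\dd G^\pm\alpha\ \text{ if }\mathrm t_1\alpha=0,\qquad
G^\pm\delta\alpha=\delta G^\pm\alpha\ \text{ if }\mathrm n_2\alpha=0 .
\end{equation}
Indeed, by \eqref{eq:stokes} the right-hand sides satisfy \eqref{eq:bcBox}, so uniqueness applies.

Fix $0\le k<m$. By a \emph{solution} we mean a smooth spacelike compact $k$-form $A$ with
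\[
\delta\dd A=0,\qquad \mathrm t_1A=0,\qquad \mathrm n_2\dd A=0 .
\]
Let $\Sol(M)$ be the space of real solutions modulo the forms $\dd\chi$, with $\chi$ spacelike compact and $\mathrm t_1\chi=0$. Let $a$ be the pull-back of $A$ to a slice and let $E$ be the electric part of $\dd A$. By \eqref{eq:closed} and \eqref{eq:coclosed},
\[
\sigma([A],[A'])=\langle\varepsilon E,a'\rangle-\langle a,\varepsilon E'\rangle
\]
depends neither on the slice nor on the representatives.

\begin{definition}
The algebra $\mathcal A(M)$ is the unital $*$-algebra generated by hermitian elements $\mathsf A(v)$, linear in $v\in\Sol(M)$, with $[\mathsf A(v),\mathsf A(v')]=i\sigma(v,v')$. For $\beta\in\Omega_c^{k+1}(M)$ the field strength is
\[
\mathsf F(\beta)=\mathsf A([\delta G\beta]),
\]
extended linearly to complex forms.
\end{definition}

That $\delta G\beta$ is a solution follows from \eqref{eq:stokes} and \eqref{eq:bcBox}. When the whole boundary carries one condition, $\mathcal A(M)$ is the algebra $\mathcal A_{\mathrm t}(M)$ or $\mathcal A_{\mathrm{nd}}(M)$ of \cite{DDL}, through the isomorphism $[\alpha]\mapsto[G\alpha]$ of \cite[Sec.~3.2]{DDL}. For coclosed $\alpha$ with compact support in the interior $\mathring M$, integration by parts gives $\sigma([G\alpha],[A])=(\alpha,A)$. Consequently, for test forms supported in $\mathring M$,
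\begin{equation}\label{eq:ccr}
[\mathsf F(\beta),\mathsf F(\gamma)]=i(\beta,R\gamma),\qquad R=R^+-R^-,\qquad R^\pm=\dd\delta G^\pm .
\end{equation}

A solution is in \emph{temporal gauge} if $\partial_\tau\lrcorner A=0$; we then identify it with $a(\tau)$. Every class has such a representative, obtained by subtracting $\dd\int_{\tau_0}^\tau\partial_\tau\lrcorner A$. This gauge transformation is allowed because $\partial_\tau$ is timelike and tangent to $\partial M$.

\begin{lemma}\label{lem:slice}
Let $I$ be an open interval. Every solution in temporal gauge on $I\times\Sigma$ extends to one on $M$, and restriction is an isomorphism $\Sol(M)\to\Sol(I\times\Sigma)$ preserving $\sigma$.
\end{lemma}

\begin{proof}
Let $a$ be such a solution and $F$ its field strength, so that $DF=0$ and \eqref{eq:bcD} holds. Let $\zeta(\tau)$ pass from $0$ to $1$ in a compact subinterval of $I$. Then $\tilde F=(S^+-S^-)D(\zeta F)$ extends $F$ and satisfies $D\tilde F=0$ and \eqref{eq:bcD}. Each homogeneous component of $\tilde F$ solves the wave equation with \eqref{eq:bcBox}. Those of degree other than $k+1$ vanish on $I\times\Sigma$, hence everywhere. Thus $\dd\tilde F=0$ and $\delta\tilde F=0$, and $a(\tau_0)+\int_{\tau_0}^\tau\tilde E$, with $\tau_0\in I$, is the required extension.

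For injectivity, let $A=\dd\chi$ on $I\times\Sigma$. After subtracting the differential of a temporal cutoff of $\chi$, we may assume that $A=0$ near $\tau=\tau_0$. Uniqueness for $D$ gives $\dd A=0$. The temporal gauge representative based at $\tau_0$ is then constant in time, hence zero.
\end{proof}

\subsection{The Hadamard condition up to the boundary}

For a state $\omega$ on $\mathcal A(M)$ put
\[
\omega_2(\beta,\gamma)=\omega(\mathsf F(\beta)\mathsf F(\gamma)),\qquad \|\beta\|_\omega^2=\omega_2(\bar\beta,\beta).
\]
Positivity gives $|\omega_2(\beta,\gamma)|\le\|\bar\beta\|_\omega\|\gamma\|_\omega$.

\begin{definition}\label{def:had}
The state $\omega$ is \emph{Hadamard} if, for every compact $K\subset M$ and every $n\in\mathbb N$, there is $C$ such that
\[
\|\beta\|_\omega\le C\|\beta\|_{1,-n}\qquad\text{whenever }\supp\beta\subset K .
\]
\end{definition}

The set $K$ may meet $\partial M$, and $\beta$ is subject to no boundary condition. Let $\mathcal N^\pm$ be the set of covectors $\xi$ with $g^{-1}(\xi,\xi)=0$ and $\pm\xi(\partial_\tau)\ge0$.

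\begin{proposition}\label{prop:unique}
Let $\omega,\omega'$ be Hadamard states.
\begin{enumerate}
\item On $\mathring M\times\mathring M$,
\begin{equation}\label{eq:WF}
\operatorname{WF}(\omega_2)\subset\mathcal N^+\times\mathcal N^- .
\end{equation}
\item The kernel of $\omega_2-\omega_2'$ is smooth on $M\times M$, up to the boundary.
\end{enumerate}
\end{proposition}

\begin{proof}
1. In coordinates $(\tau,y)$, the norm $\|e^{i\xi\cdot(\tau,y)}\beta\|_{1,-n}$ is $O(1+|\xi|)$ for all $\xi$, and it is $O(|\xi|^{-n})$ on each cone $\xi_0\le-c|\xi|$. By the Cauchy--Schwarz inequality, $\operatorname{WF}(\omega_2)$ contains no pair $(\xi,\xi')$ with $\xi_0<0$ or $\xi_0'>0$. Both covectors are null or zero, since $\omega_2$ solves the wave equation in each variable.

2. The difference $w=\omega_2-\omega_2'$ is symmetric, so
\[
w(\beta,\gamma)=w(\beta,(1-\Pi)\gamma)+w(\Pi\gamma,\beta).
\]
For supports in a fixed compact set, \eqref{eq:Pi} gives $|w(\beta,\gamma)|\le C_n\|\beta\|_1\|\gamma\|_{-n}$. By symmetry and interpolation,
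\begin{equation}\label{eq:w}
|w(\beta,\gamma)|\le C_n\|\beta\|_{-n}\|\gamma\|_{-n}\qquad\text{for all }n .
\end{equation}
Thus $w(\cdot,\gamma)$ is a form in $C^\infty(\RR,L^2_{\rm loc})$. By \eqref{eq:commute}, $\mathsf F(\dd\alpha)=0$ if $\mathrm t_1\alpha=0$, and $\mathsf F(\delta\alpha)=0$ if $\mathrm n_2\alpha=0$. Hence this form satisfies \eqref{eq:closed} and \eqref{eq:coclosed}, including the boundary conditions, in the weak sense.

Every such weak solution is smooth up to the boundary. To see this, recall the Friedrichs--Gaffney regularity theorem \cite{Sch}: on a Riemannian manifold with boundary, an $L^2_{\rm loc}$ form with weakly vanishing tangential or normal trace, whose differential and codifferential are in $H^j_{\rm loc}$, is in $H^{j+1}_{\rm loc}$ up to the boundary, with the corresponding estimate. Suppose $E,B\in C^\infty(\RR,H^j_{\rm loc})$. Apply the theorem for the metric $h_\tau$, successively for $l=0,1,\dots$, to $\partial_\tau^lE$ and $\partial_\tau^lB$. Near $\partial_2M$ apply it instead to $\varepsilon^{-1}\partial_\tau^l(\varepsilon E)$ and $\nu^{-1}\partial_\tau^l(\nu B)$, which differ from these by terms already controlled. We obtain $E,B\in C^\infty(\RR,H^{j+1}_{\rm loc})$, and smoothness follows by induction.

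In \eqref{eq:w} we may therefore replace $\|\beta\|_{-n}$ by the norm dual to $H^j$ on a compact neighbourhood of the supports in $M$, for any $j$. Repeating the argument in the second variable does the same for $\gamma$. A bilinear form with these bounds for every $j$ has a smooth kernel.
\end{proof}

\begin{remark}
On globally hyperbolic regions without boundary, \eqref{eq:WF} is the usual microlocal Hadamard condition \cite{Rad,SVW}. Our sign in \eqref{eq:ccr} is that of \cite{DDL}; the opposite convention interchanges $\mathcal N^\pm$. By item 2, the difference of the expectation values of the stress-energy tensor in two Hadamard states is smooth up to the walls.
\end{remark}

\subsection{Propagation of the sign of the frequency}

For a pair $u=(E,H)$ of time-dependent forms on $\Sigma$, of degrees $k$ and $k+1$, put
\[
Lu=\partial_\tau(Wu)+(\delta_*H,-\dd_\Sigma E),\qquad W=\operatorname{diag}(\varepsilon,\nu^{-1}).
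\]
We call $u$ \emph{admissible} if it is smooth, $\mathrm t_1E=0$ and $\mathrm n_2H=0$. The field strength of a solution gives an admissible $u=(E,\nu B)$ with $Lu=0$. Note that the metric $g$ enters only through $W$.

\begin{lemma}\label{lem:prop}
Let $s\ge r$ be integers, and consider a family of admissible $u$ with controlled supports. If $Lu$ is $(s,r)$-bounded on $\RR$ and $u$ is $(s,r)$-bounded on some non-empty open interval $I$, then $u$ is $(s,r)$-bounded on $\RR$.
\end{lemma}

\begin{proof}
First let $s=r$. Let $\zeta(\tau)$ pass from $0$ to $1$ inside $I$. Since $L(\zeta u)=\zeta Lu+\zeta'Wu$, it suffices to treat $\zeta u$; the term $(1-\zeta)u$ is handled by reversing time. We may thus assume that $u$ vanishes before a fixed time. On such functions $\partial_\tau$ has the inverse $\int_{-\infty}^\tau$, and $(s,s)$-boundedness means that $v=\partial_\tau^su$ is bounded in $L^2_{\rm loc}(\RR,L^2)$. The pair $v$ is admissible, and
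\[
Lv=\partial_\tau^sLu-Qv,\qquad Q=\partial_\tau\big(\partial_\tau^sW\partial_\tau^{-s}-W\big).
\]
By the Leibniz rule the bracket equals $\sum_{j\ge1}\binom sjW^{(j)}\partial_\tau^{-j}$ if $s\ge0$, and $\sum_{j\ge1}\binom{|s|}j(-\partial_\tau^{-1})^jW^{(j)}$ if $s<0$. Hence $\|Qv(\tau)\|\le C\sup_{\tau'\le\tau}\|v(\tau')\|$ on bounded intervals. The spatial part of $L$ is skew-symmetric on admissible pairs, so
\begin{equation}\label{eq:energy}
\frac{\dd}{\dd\tau}\langle v,Wv\rangle=2\operatorname{Re}\langle v,Lv\rangle-\langle v,(\partial_\tau W)v\rangle .
\end{equation}
Gronwall's inequality proves the claim for $s=r$.

In general, this case shows that $u$ is $(r,r)$-bounded on $\RR$. The family $\Pi u$ is admissible, has controlled supports and is $(s,s)$-bounded on $I$. Moreover
\[
L\Pi u=\Pi Lu+\partial_\tau[W,\Pi]u
\]
is $(s,s)$-bounded on $\RR$. By the first case so is $\Pi u$, and \eqref{eq:Pi} concludes the proof.
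\end{proof}

\subsection{Construction of the states}

\begin{theorem}\label{thm:existence}
Let $(M,g)$ be any globally hyperbolic spacetime with timelike boundary. For every $0\le k<m$ and every splitting $\partial M=\partial_1M\sqcup\partial_2M$, the algebra $\mathcal A(M)$ admits a pure quasifree Hadamard state.
\end{theorem}

\begin{proof}
\textbf{Deformation.} Let $M_*$ be $\RR\times\Sigma$ with the metric $g_*=-\dd\tau^2+h_*$. Choose a smooth $\zeta(\tau)\in[0,1]$, equal to $0$ for $\tau\le-1$ and to $1$ for $\tau\ge0$. Let $M'$ carry the metric
\[
g'=\mathsf N^{2\zeta}\big(-\dd\tau^2+\zeta\,\mathsf N^{-2}h_\tau+(1-\zeta)h_*\big).
\]
The slices of $M_*$ are Cauchy because $h_*$ is complete. A $g'$-causal curve is $g_*$-causal for $\tau\le-1$ and, by \eqref{eq:hstar}, $g$-causal for $\tau\ge-1$. So the slices of $M'$ are Cauchy too. Lemma \ref{lem:slice}, applied on $\tau>0$ and on $\tau<-1$, gives isomorphisms
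\begin{equation}\label{eq:iso}
\Sol(M)\simeq\Sol(M')\simeq\Sol(M_*)
\end{equation}
which preserve $\sigma$.

\medskip\noindent\textbf{The state.} Let $\mathsf d$ be the closure in $L^2$ of $\dd_\Sigma$ on compactly supported $k$-forms with $\mathrm t_1a=0$. Write its polar decomposition as $\mathsf d=\mathsf U\Lambda$, with $\Lambda=(\mathsf d^*\mathsf d)^{1/2}$. On $M_*$ we have $\varepsilon=\nu=1$. By Green's formula, solutions in temporal gauge take values in the domain of $\Lambda^2$ and satisfy $\ddot a+\Lambda^2a=0$.

Consider the Cauchy data $(a,e)=(a(0),\dot a(0))$ of the real solutions in temporal gauge on $M_*$. By time reflection they form a direct sum $\mathcal D_0\oplus\mathcal D_1$. By time translation, $\cos(\tau\Lambda)$ preserves $\mathcal D_0$, and $\Lambda\sin(\tau\Lambda)$ maps $\mathcal D_0$ into $\mathcal D_1$. The space $\mathcal D_0$ contains every $a\in\Omega_c^k(\mathring\Sigma)$: the data $(a,0)$ have a solution for a short time, during which the boundary plays no role, and Lemma \ref{lem:slice} extends it. Hence $\mathcal D_0$ is dense in $L^2$.

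Let $\mathcal H$ be the closure of $\mathcal D_1$ in real $L^2$, and let $P$ be the orthogonal projection onto it. If $v\perp\mathcal H$, then $\langle v,\cos(\tau\Lambda)a\rangle$ is constant for each $a\in\mathcal D_0$, so $v\in\ker\Lambda$. Thus $P$ commutes with all functions of $\Lambda$ and is the identity on $(\ker\Lambda)^\perp$. With $\Lambda_1=\max(\Lambda,1)$, define
\[
\mathcal K:\Sol(M_*)\to\mathcal H\otimes\mathbb C,\qquad
\mathcal K[A]=\frac1{\sqrt2}\big(\Lambda_1^{1/2}Pa-i\Lambda_1^{-1/2}e\big).
\]
A gauge transformation changes $a$ by $\dd_\Sigma\chi$ with $\chi$ compactly supported and $\mathrm t_1\chi=0$. This is orthogonal to $\mathcal D_1$ by \eqref{eq:coclosed}, so $\mathcal K$ is well defined. Since $Pe=e$, we have $2\operatorname{Im}\langle\mathcal Kv,\mathcal Kv'\rangle=\sigma(v,v')$, the product being antilinear in its first entry. Therefore
\[
\omega(\mathsf A(v)\mathsf A(v'))=\langle\mathcal Kv,\mathcal Kv'\rangle
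\]
defines a quasifree state, which we carry to $\mathcal A(M)$ by \eqref{eq:iso}.

\medskip\noindent\textbf{Purity.} A quasifree state is pure if the range of its real-linear one-particle map is dense \cite[App.~A]{KW}. The space $\Lambda_1^{-1/2}\mathcal D_1$ is dense in $\mathcal H$. Suppose that $v\in L^2$ is orthogonal to $\Lambda_1^{1/2}\mathcal D_0$. Averaging $\cos(\tau\Lambda)$ against a Gaussian shows that $\Lambda_1^{1/2}e^{-\Lambda^2}v$ is orthogonal to $\mathcal D_0$, so $v=0$. Hence $\Lambda_1^{1/2}P\mathcal D_0$ is also dense in $\mathcal H$, and $\mathcal K$ has dense range.

\medskip\noindent\textbf{The Hadamard property.} Let $\beta=\dd\tau\wedge E_\beta+B_\beta$ range over the forms supported in a fixed compact set with $\|\beta\|_{1,-n}\le1$. We must bound $\|\beta\|_\omega=\|\mathcal K[\delta G\beta]\|$, where $\mathcal K$ is extended complex-linearly and \eqref{eq:iso} is understood.

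The forms $R^\pm\beta=\dd\tau\wedge E^\pm+B^\pm$ satisfy \eqref{eq:closed}, and the forms $R^\pm\beta-\beta=-\delta\dd G^\pm\beta$ satisfy \eqref{eq:coclosed}. Thus the pairs $u^\pm=(E^\pm,\nu(B^\pm-B_\beta))$ are admissible, and
\begin{equation}\label{eq:source}
Lu^\pm=\partial_\tau(\varepsilon E_\beta,-B_\beta).
\end{equation}
They vanish on a fixed half-line, so Lemma \ref{lem:prop} shows that they are $(0,-n-1)$-bounded on $\RR$. Putting $\delta G^\pm\beta$ in temporal gauge from $\tau=\mp\infty$, we see that $[\delta G\beta]$ is represented by
\[
a(\tau)=\int_{-\infty}^\tau E^++\int_\tau^\infty E^- .
\]
This family is $(-n-1,-n-1)$-bounded, and its field strength gives $(E,\nu B)=u^+-u^-$.

Continue $a$ from $\tau>0$ to $M'$, and then from $\tau<-1$ to $M_*$. The supports remain controlled. By Lemma \ref{lem:prop} on $M'$ and on $M_*$, the pair $(E,B)$ remains $(0,-n-1)$-bounded. Since $\dot a=E$, the potential remains $(-n-1,-n-1)$-bounded.

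On $M_*$ put $z=\Lambda a-iE=\mathsf U^*B-iE$. This family is $(0,-n-1)$-bounded, and $z(\tau)=e^{i\tau\Lambda}z(0)$. Since $\Lambda\ge0$, for a non-zero $\chi\in C_c^\infty(\RR)$ we have
\[
\|\chi z\|_{0,-n-1}^2\ge\int_0^\infty\|\hat\chi(\lambda-\Lambda)z(0)\|^2\dd\lambda\ge\|z(0)\|^2\int_0^\infty|\hat\chi(\lambda)|^2\dd\lambda .
\]
So $z(0)$ is bounded. This bounds the component of $\mathcal K[a]$ in the spectral subspace $\Lambda\ge1$, where it equals $(2\Lambda)^{-1/2}z(0)$.

On the spectral subspace $\Lambda<1$, the operator in $\ddot a=-\Lambda^2a$ is bounded. Iterating the equation shows that this component of $a$ is $(s,s)$-bounded for every $s$. Its Cauchy data are therefore bounded in $L^2$, which bounds the remaining component of $\mathcal K[a]$.
\end{proof}

\section{Black Holes in a Box}\label{sec:box}

\subsection{The mirror theorem}

Kruskal spacetime of mass $\mathsf m>0$ is $\{UV<1\}\times S^2$ with
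\[
g=-\frac{32\mathsf m^3}{r}e^{-r/2\mathsf m}\,\dd U\dd V+r^2g_{S^2},\qquad
UV=\Big(1-\frac r{2\mathsf m}\Big)e^{r/2\mathsf m},
\]
where $U$ and $V$ increase towards the future. Its Killing flow consists of the boosts $(U,V)\mapsto(U/\lambda,\lambda V)$, $\lambda>0$. The wedge reflection $\iota(U,V)=(-U,-V)$ is an isometry which acts trivially on $S^2$ and reverses the time orientation. On the right wedge $\mathcal R=\{U<0<V\}$ we use the static coordinates
\[
U=-e^{x-t},\qquad V=e^{x+t},
\]
in which the horizon lies at $x=-\infty$.

\begin{definition}
A \emph{cavity} is a connected closed domain $C\subset\RR_x\times S^2$ with smooth, possibly empty, boundary, which contains $\{x\le x_0\}$ for some $x_0$, together with a splitting $\partial C=\partial_1C\sqcup\partial_2C$ into unions of components. For two cavities, $M(C_L,C_R)$ is obtained from Kruskal spacetime by replacing $\mathcal R$ with $\RR\times C_R$ and $\iota\mathcal R$ with $\iota(\RR\times C_L)$.
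\end{definition}

The spacetime $M=M(C_L,C_R)$ is boost invariant and has timelike boundary. It is closed in Kruskal spacetime, so its inextendible timelike curves are inextendible there as well. Hence $M\cap\{U+V=0\}$ is a Cauchy surface, and $M$ is globally hyperbolic.

We treat two fields at once. For the \emph{Maxwell field}, $k=1$ and $\mathsf F,R^\pm$ are as in Section \ref{sec:had}. For the \emph{Klein--Gordon field} of mass $\mu\ge0$, $\mathsf F$ denotes the hermitian scalar field and $R^\pm=G^\pm$ are the Green operators of $\Box+\mu^2$ on functions. In that case \eqref{eq:bcBox} is the Dirichlet condition on $\partial_1M$ and the Neumann condition on $\partial_2M$. For both fields $[\mathsf F(\beta),\mathsf F(\gamma)]=i(\beta,R\gamma)$ in the interior, and $R^-$ is the transpose of $R^+$ there.

\begin{theorem}\label{thm:rigidity}
Suppose that the Maxwell field or the Klein--Gordon field on $M(C_L,C_R)$ admits a state whose two-point function $\omega_2$ has the following properties:
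\begin{enumerate}
\item it is invariant under the Killing flow;
\item every point of the bifurcation sphere $\{U=V=0\}$ has a neighbourhood $O$ such that $\omega_2$ is a distribution on $O\times O$ satisfying \eqref{eq:WF}.
\end{enumerate}
Then $C_L=C_R$ and $\partial_iC_L=\partial_iC_R$ for $i=1,2$.
\end{theorem}

The state need not be quasifree, pure or rotation invariant, and nothing is assumed about its behaviour at the walls or at infinity. Taking $C_R=\{x\le x_1\}$ and $C_L=\RR\times S^2$ gives the following statement. Its scalar Dirichlet case is the conjecture of \cite{KL}.

\begin{corollary}
Consider the part of Kruskal spacetime to the left of a surface of constant Schwarzschild radius in the right wedge. There is no invariant Hadamard state on it for the massive or massless Klein--Gordon field with Dirichlet or Neumann conditions, nor for the Maxwell field with $\delta\dd$-tangential or $\delta\dd$-normal conditions.
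\end{corollary}

To prepare the proof, choose $x_0<0$ such that $\{x\le x_0\}$ lies in the interior of both cavities. Put $\epsilon_0=e^{2x_0}$ and $\mathcal U=\{|UV|<\epsilon_0\}\subset\RR^2$. The neighbourhood $\mathcal U\times S^2$ of the horizons contains no walls, so spherical harmonics can be used there.

The \emph{modes} of a scalar field $\phi$ are the coefficients of $r\phi$ in a real basis of spherical harmonics. For a $2$-form write
\[
F=r^{-2}\phi_E\,\mathrm{vol}_2+\phi_B\,\mathrm{vol}_{S^2}+\dd U\wedge\alpha+\dd V\wedge\alpha',
\]
where $\mathrm{vol}_2$ is the metric area form of the $(U,V)$-plane and $\alpha,\alpha'$ are $1$-forms on $S^2$ depending on $(U,V)$. The modes of $F$ are the coefficients of $\phi_E$ and $\phi_B$. In both cases we label the modes by an index $j$. The modes of a source-free field satisfy the Regge--Wheeler equation of spin $0$ or $1$, with a mass term in the scalar case. In Kruskal coordinates it has the form
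\begin{equation}\label{eq:RW}
\big(\partial_U\partial_V+q_j(UV)\big)u_j=0,\qquad q_j\in C^\infty(-\infty,1).
\end{equation}
A source-free field, possibly distributional, is determined by its modes. Indeed, if $\phi_E=\phi_B=0$, Maxwell's equations make $\alpha$ and $\alpha'$ closed and coclosed on $S^2$, so they vanish.

There are real smooth forms $b_j$, invariant under the boosts and under $\iota$, such that $(\varphi b_j,F)=\int\varphi u_j\,\dd U\dd V$ for $\varphi\in C_c^\infty(\mathcal U)$. For an operator $T$ we write $T_{jj'}(\varphi,\varphi')=(\varphi b_j,T(\varphi'b_{j'}))$. Its kernel is denoted by $T_{jj'}(p,p')$, with $p=(U,V)$ and $p'=(U',V')$.

\subsection{A constraint on the commutator}

Let $f(v)=\exp(-(\log v)^2)$, where $0\le\arg v\le\pi$. This function is holomorphic in the upper half-plane and decreases faster than any power at $0$ and at $\infty$. Its restriction to $\RR$ is therefore a Schwartz function with $\supp\hat f\subset[0,\infty)$. In particular $\hat f$ vanishes to infinite order at $0$. Its Mellin transforms $\mathcal M_\pm(s)=\int_0^\infty v^sf(\pm v)\dd v$ are Gaussian integrals:
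\begin{equation}\label{eq:mellin}
\mathcal M_+(s)=\sqrt\pi\,e^{(s+1)^2/4},\qquad \mathcal M_-(s)=e^{-i\pi(s+1)}\mathcal M_+(s).
\end{equation}
Choose real $\psi,\chi\in C_c^\infty(-\epsilon,\epsilon)$ with $\int\psi=1$ and $\chi=1$ near $0$. Here $\epsilon^2<\epsilon_0$, and $\epsilon$ is so small that $[-\epsilon,\epsilon]^2\times S^2$ is covered by the neighbourhoods $O$ of the theorem. For $y\in\RR$ and $\lambda\ge1$ define test functions on $\mathcal U$ by
\[
\varphi_\lambda(U,V)=\lambda\psi(\lambda U)\,\chi(V/\lambda)f(V),\qquad
\varphi'_\lambda(U,V)=\lambda\psi(\lambda V)\,\chi(U/\lambda)f(e^{-y}U).
\]
As $\lambda\to\infty$ they concentrate on the two horizons.

\begin{lemma}\label{lem:constraint}
Under the hypotheses of Theorem \ref{thm:rigidity}, for all $j,j'$ and $y$, both $R_{jj'}(\varphi_\lambda,\varphi'_\lambda)$ and $R_{jj'}(\iota^*\varphi_\lambda,\iota^*\varphi'_\lambda)$ tend to zero as $\lambda\to\infty$.
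\end{lemma}

\begin{proof}
A boost transforms $\varphi_\lambda$ into
\[
\lambda\psi(U)\chi(V)f(\lambda V)=\frac1{2\pi}\int_0^\infty\hat f(\xi/\lambda)\,e^{i\xi V}\psi(U)\chi(V)\,\dd\xi .
\]
Put $\beta=\psi(U)\chi(V)b_j$. By a partition of unity, $\|\cdot\|_\omega$ is a continuous seminorm on the forms supported in $\supp\beta$. Thus $\|e^{i\xi V}\beta\|_\omega$ grows at most polynomially. Since $(-\dd V,\dd V)\notin\mathcal N^+\times\mathcal N^-$, the same partition and \eqref{eq:WF} show that $\|e^{-i\xi V}\beta\|_\omega$ decreases rapidly as $\xi\to+\infty$. Moreover $|\hat f(\xi/\lambda)|\le C_l(\xi/\lambda)^l$ for every $l$. By boost invariance we obtain, for some $n$,
\[
\|\varphi_\lambda b_j\|_\omega=O(\lambda^n),\qquad \|\bar\varphi_\lambda b_j\|_\omega=O(\lambda^{-\infty}).
\]
The same holds for $\varphi'_\lambda b_{j'}$, because $\dd U$ and $\dd V$ both lie in $\mathcal N^+$. The commutation relations and positivity give
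\[
|(\beta,R\gamma)|\le\|\bar\beta\|_\omega\|\gamma\|_\omega+\|\bar\gamma\|_\omega\|\beta\|_\omega
\]
for all interior test forms, and the first claim follows. Under $\iota$ the bounds for each function and for its conjugate are interchanged, so the same inequality proves the second.
\end{proof}

\subsection{Reflected waves near the horizons}

Let $\tilde R^\pm=\iota^*R^\mp\iota^*$ be the propagators of the reflected spacetime $\iota M=M(C_R,C_L)$, and let $\tilde R=\tilde R^+-\tilde R^-$. On $\mathcal U\times S^2$ put
\[
Z=R^+-\tilde R^+ .
\]
The sources cancel, so $Z$ solves the source-free field equations in each variable, and $Z_{jj'}$ is a bisolution of \eqref{eq:RW}. Directly from the definitions,
\begin{equation}\label{eq:symmetry}
Z_{jj'}(p,p')=-Z_{j'j}(\iota p',\iota p),\qquad R+\iota^*R\iota^*=Z+\iota^*Z\iota^* .
\end{equation}

We need the solutions of \eqref{eq:RW} which are homogeneous under boosts and regular across one horizon. The functions $V^sa(UV)$ on $V>0$ and $(-U)^sa(UV)$ on $U<0$ solve \eqref{eq:RW} if $za''+(s+1)a'+q_ja=0$. For $\operatorname{Re}s\ge0$ let $a_{j,s}$ be the solution defined by
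\[
a_{j,s}(0)=1,\qquad a_{j,s}'(z)=-\int_0^1v^s\,q_j(vz)\,a_{j,s}(vz)\,\dd v .
\]
Picard iteration converges on $|z|\le\epsilon_0$, uniformly in $s$. Thus $a_{j,s}$ is holomorphic for $\operatorname{Re}s>0$. Differentiating the equation shows that each $z$-derivative of $a_{j,s}$ is bounded uniformly in $s$.

\begin{proposition}\label{prop:Z}
For all $j,j'$ there are $s_0,\epsilon_1>0$ and a function $c_{jj'}$, holomorphic near $\operatorname{Re}s\ge s_0$ and polynomially bounded on $\operatorname{Re}s=s_0$, with the following properties. The distribution
\begin{equation}\label{eq:Delta}
\Delta_{jj'}(p,p')=\frac1{2\pi i}\int_{\operatorname{Re}s=s_0}c_{jj'}(s)\,(-U'V)^s\,a_{j,s}(UV)\,a_{j',s}(U'V')\,\dd s ,
\end{equation}
defined for $U'<0<V$, vanishes for $|U'V|<\epsilon_1$. Its extension by zero satisfies, on all of $\mathcal U\times\mathcal U$,
\begin{equation}\label{eq:Z}
Z_{jj'}(p,p')=\Delta_{jj'}(p,p')-\Delta_{j'j}(\iota p',\iota p).
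\end{equation}
\end{proposition}

\begin{proof}
\textbf{Support.} If the Kruskal diamond $J^+(p')\cap J^-(p)$ lies in $\{UV>-\epsilon_0\}$, it meets no wall. By uniqueness for the wave equation, both retarded kernels then agree near $(p,p')$ with that of Kruskal spacetime. Every point $(U'',V'')$ of the diamond satisfies $U'\le U''\le U$ and $V'\le V''\le V$. Hence, for any $0<\epsilon_1\le\epsilon_0$, the kernel $Z_{jj'}$ is supported in the union of the closed sets
\[
S_R=\{U'<0<V,\ |U'V|\ge\epsilon_1\},\qquad S_L=\{V'<0<U,\ |UV'|\ge\epsilon_1\}.
\]

\medskip\noindent\textbf{The right wedge.} The wedge is causally convex. On it, $R^+$ and $\tilde R^+$ are therefore the retarded propagators of the static spacetimes $\RR\times C_R$ and $\RR\times C_L$. In particular $Z_{jj'}=Z_{jj'}(t-t',x,x')$, and this vanishes for $t<t'$.

The Killing energy is non-negative and has no flux through the walls. For the Maxwell field this is \eqref{eq:energy} with $W$ independent of time and with the source \eqref{eq:source}. Thus the energy of a retarded solution is bounded for all times by a norm of its source. For the scalar field, integrating $\partial_t\phi$ also bounds the corresponding weighted $L^2$ norm of $\phi$, with at most linear growth. On $x<x_0$ the weights in these norms, and their inverses, are bounded by powers of $e^{-x}$. Consequently there are $C,n$ such that
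\[
|Z_{jj'}(\varphi,\varphi')|\le C(1+T)\,\|e^{-nx}\varphi\|_{C^n}\|e^{-nx}\varphi'\|_{C^n}
\]
for test functions of $(t,x)$ supported in $x<x_0$ and in unit time intervals a distance $T$ apart. After enlarging $n$, we may take the pairing with respect to $\dd t\,\dd x$.

The Laplace transform $\hat Z(s,x,x')=\int e^{-st}Z_{jj'}(t,x,x')\dd t$ is therefore holomorphic for $\operatorname{Re}s>0$. Its value on $w\otimes w'$ is obtained by pairing $Z_{jj'}$ with $e^{-st}w(x)$ and $e^{st'}\rho(t')w'(x')$, where $\rho\in C_c^\infty(0,1)$ has integral $1$. Summing over unit time intervals gives, for $\operatorname{Re}s\ge1$,
\begin{equation}\label{eq:laplace}
|\hat Z(s,w,w')|\le C|s|^{2n}e^{C\operatorname{Re}s}\,\|e^{-nx}w\|_{C^n}\|e^{-nx}w'\|_{C^n}.
\end{equation}
By \eqref{eq:RW}, $\hat Z$ solves $(s^2-\partial_x^2+4e^{2x}q_j(-e^{2x}))\hat Z=0$, and the analogous equation in $x'$. One solution of this ordinary differential equation is $e^{sx}a_{j,s}(-e^{2x})$. By reduction of order, any independent solution is asymptotic to a non-zero multiple of $e^{-sx}$ as $x\to-\infty$. For $\operatorname{Re}s>n$ this growth is excluded by \eqref{eq:laplace}, applied to translates of a fixed test function. Hence
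\[
\hat Z(s,x,x')=c_{jj'}(s)\,e^{s(x+x')}a_{j,s}(-e^{2x})\,a_{j',s}(-e^{2x'}).
\]
Take $w=w'=e^{-sx}w_0(x)$, where $w_0\ge0$ has integral $1$ and is supported so far to the left that both factors $a$ are within $\frac12$ of $1$ for all $s$. This shows that $c_{jj'}$ is holomorphic and that
\begin{equation}\label{eq:cbound}
|c_{jj'}(s)|\le C|s|^{4n}e^{C\operatorname{Re}s}\qquad\text{for }\operatorname{Re}s\ge s_0:=n+1 .
\end{equation}
Since $-U'V=e^{t-t'+x+x'}$, Laplace inversion gives $Z_{jj'}=\Delta_{jj'}$ when both points lie in $\mathcal R$.

\medskip\noindent\textbf{Across the horizons.} Formula \eqref{eq:Delta} defines a distributional bisolution on the whole region $U'<0<V$. Indeed, after pairing with a test function, each integration by parts in $V$ gains a factor $|s|^{-1}$. By \eqref{eq:cbound}, moving the contour to the right shows that it vanishes for $|U'V|<\epsilon_1$, if $\epsilon_1$ is small. Its extension by zero is thus a bisolution on $\mathcal U\times\mathcal U$ supported in $S_R$. We take one $\epsilon_1\le\epsilon_0$ for both $(j,j')$ and $(j',j)$.

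Let $Y$ be the difference of the two sides of \eqref{eq:Z}. It is a bisolution supported in $S_R\cup S_L$. It vanishes when both points lie in $\mathcal R$ and, by \eqref{eq:symmetry}, when both lie in $\iota\mathcal R$. Let $Q_\pm=\{\pm U\ge0,\ \pm V\ge0\}$, and suppose that $p\notin Q_+$ and $p'\notin Q_-$. If $(p,p')\in S_R$, both points lie in $\mathcal R$. If $(p,p')\in S_L$, both lie in $\iota\mathcal R$. So $Y=0$ on $(\mathcal U\setminus Q_+)\times(\mathcal U\setminus Q_-)$.

A distributional solution of \eqref{eq:RW} on $\mathcal U$ which is supported in $Q_+$ vanishes. This is uniqueness for the retarded problem, since the past of a point $(U,V)\in\mathcal U\cap Q_+$ meets $Q_+$ in the compact subset $[0,U]\times[0,V]$ of $\mathcal U$. The same holds for $Q_-$. Applying this first in $p$ and then in $p'$ gives $Y=0$.
\end{proof}

\subsection{Proof of the mirror theorem}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
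By Lemma \ref{lem:constraint} and \eqref{eq:symmetry},
\[
Z_{jj'}(\varphi_\lambda,\varphi'_\lambda)+Z_{jj'}(\iota^*\varphi_\lambda,\iota^*\varphi'_\lambda)\longrightarrow0 .
\]
On the supports of these test functions $|UV'|\le\lambda^{-2}$. For large $\lambda$ the second term in \eqref{eq:Z} does not contribute, and we may replace $Z_{jj'}$ by $\Delta_{jj'}$. On $\operatorname{Re}s=s_0$,
\[
\int_{V>0}V^sa_{j,s}(UV)\varphi_\lambda\,\dd U\dd V
=\int_{V>0}V^sa_{j,s}(uV/\lambda)\,\psi(u)\chi(V/\lambda)f(V)\,\dd u\,\dd V
\longrightarrow\mathcal M_+(s).
\]
Integration by parts with $V\partial_V$ shows that the left-hand side decreases rapidly in $s$, uniformly in $\lambda$. Likewise, the integral of $(-U')^sa_{j',s}\varphi'_\lambda$ over $U'<0$ tends to $e^{y(s+1)}\mathcal M_-(s)$. For the reflected test functions, $\mathcal M_+$ and $\mathcal M_-$ are interchanged. The two terms therefore have the same limit, which must be zero. By dominated convergence and \eqref{eq:mellin},
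\[
\int_{\operatorname{Re}s=s_0}c_{jj'}(s)\,e^{(s+1)^2/2}\,e^{-i\pi(s+1)}\,e^{y(s+1)}\,\dd s=0\qquad\text{for all }y\in\RR .
\]
Up to a non-zero factor, this is the Fourier transform of an integrable function of $\operatorname{Im}s$. Hence $c_{jj'}=0$ for all $j,j'$.

By Proposition \ref{prop:Z} all the modes of $Z$ vanish. Since modes determine source-free fields, in each variable separately, $Z=0$ on $\mathcal U\times S^2$. Transposing, we find $R=\tilde R$ there. Lemma \ref{lem:walls} in Appendix \ref{app:walls} now shows that the two cavities and their boundary conditions coincide.
\end{proof}

\appendix

\section{Existence of the Green operators}\label{app:green}

We use the following result of Ginoux and Murro \cite{GM}; the local regularity theory goes back to \cite{RM}. Let $\mathsf S$ be a first-order operator on a Hermitian bundle over $M$, whose principal symbol is symmetric and is positive definite on timelike covectors $\xi$ with $\xi(\partial_\tau)>0$. Suppose that the symbol at the conormal of $\partial M$ is invertible, and that its quadratic form vanishes on a smooth subbundle $\mathsf B$ of half rank over $\partial M$. Then, for each smooth compactly supported $\alpha$, the problem $\mathsf Su=\alpha$, $u|_{\partial M}\in\mathsf B$, has a unique smooth solution vanishing for $\mp\tau\gg0$. It depends continuously on $\alpha$ and is supported in $J^\pm(\supp\alpha)$. By cutting off in time, the statement extends to sources supported in $J^\pm(K)$ with $K$ compact.

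\begin{proof}[Proof of Proposition \ref{prop:green}]
The symbol of $D$ is $c(\xi)=\xi\wedge{}-\xi^\sharp\lrcorner\,$, and $c(\xi)^2=-g^{-1}(\xi,\xi)$. Put $e^0=\mathsf N\dd\tau$, and give the exterior algebra the positive product induced by $g+2e^0\otimes e^0$. Then $c(e^0)$ is a symmetric involution. For $\xi$ orthogonal to $e^0$, the map $c(\xi)$ is antisymmetric and anticommutes with $c(e^0)$. Thus $c(e^0)c(\xi)$ is symmetric with square $|\xi|^2$, and the operators $c(e^0)(D\pm i\mu)$ have a symbol of the required kind.

At the unit conormal $\eta$ of $\partial M$, the symbol $c(e^0)c(\eta)$ is invertible. It interchanges $\ker\mathrm t$ and $\ker\mathrm n$, which are orthogonal complements. Each of them is therefore an allowed subbundle $\mathsf B$. We obtain Green operators $S_\kappa^\pm$ for $D+i\kappa$, $\kappa=\pm\mu$, with the conditions \eqref{eq:bcD}.

Now $\Box+\mu^2=(D+i\mu)(D-i\mu)$. By \eqref{eq:stokes}, a form $\omega$ satisfies \eqref{eq:bcBox} exactly when both $\omega$ and $(D-i\mu)\omega$ satisfy \eqref{eq:bcD}. Hence $G^\pm=S^\pm_{-\mu}S^\pm_\mu$ solves the second-order problem, and uniqueness follows by applying the first-order uniqueness twice. The equation and \eqref{eq:bcBox} are real and respect the degree, so the same is true of $G^\pm$. Finally, $\Box$ is symmetric under \eqref{eq:bcBox}, which gives $(\alpha,G^+\beta)=(G^-\alpha,\beta)$.
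\end{proof}

\section{Recovering the walls}\label{app:walls}

The argument below is a version of the method of singular sources in inverse obstacle scattering \cite{KK}.

\begin{lemma}\label{lem:walls}
If $R=\tilde R$ on $\mathcal R\cap\{x<x_0\}$, then $C_L=C_R$ and $\partial_iC_L=\partial_iC_R$ for $i=1,2$.
\end{lemma}

\begin{proof}
The wave operator on $\mathcal R$ has analytic coefficients and scalar principal part. Every hypersurface $\RR\times S$ is timelike, hence non-characteristic. Holmgren's theorem \cite[Sec.~8.6]{Hor} applies across it, in neighbourhoods which are uniform in $t$ by time translation invariance. Thus, if $\Omega\subset\RR_x\times S^2$ is open and connected, a distributional solution on $\RR\times\Omega$ which vanishes for all times on a non-empty open subset of $\Omega$ vanishes identically.

Let $\Omega$ be the component of $\mathring C_L\cap\mathring C_R$ containing $\{x<x_0\}$. Applying this principle in each variable gives $R=\tilde R$ on $\RR\times\Omega$.

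Let $p\in\RR\times\mathring C_L$, and let $\gamma\neq0$ be a distribution supported at $p$. We take it of order at most $1$ in the scalar case, and of the form $b\,\delta_p$, with $b$ a $2$-form at $p$, in the Maxwell case. We claim that
\begin{equation}\label{eq:nonzero}
(\gamma,\tilde R\beta)\ne0\quad\text{for some test form $\beta$ supported in }\RR\times\Omega .
\end{equation}
Otherwise $\tilde R\gamma$, defined by transposition, vanishes on $\RR\times\Omega$, and hence on $\RR\times\mathring C_L$. There $u=\tilde R^+\gamma=\tilde R^-\gamma$ is supported in $J^+(p)\cap J^-(p)=\{p\}$. In the scalar case $(\Box+\mu^2)u=\gamma$. This is impossible, since $\Box$ raises the order of a non-zero point-supported distribution by $2$. In the Maxwell case $\Box u=\dd\delta\gamma$. Comparing the terms of highest order shows that $\xi\wedge(\xi^\sharp\lrcorner b)=0$ for every null $\xi$. Every null vector is then an eigenvector of the skew endomorphism associated with $b$. The null cone is not contained in a finite union of proper subspaces, so this endomorphism is scalar, and $b=0$. This proves \eqref{eq:nonzero}.

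Suppose that $C_L\ne C_R$ as sets. Their interiors are connected, so $\Omega$ fails to be closed in one of them, say $\mathring C_L$; the other case is symmetric. There is then a point $p_0\in\partial\Omega\cap\mathring C_L$, and it lies on $\partial C_R$. Let $\gamma$ express one component of the boundary condition of $C_R$ at $p=(0,p_0)$. It evaluates a scalar field or its normal derivative, or one component of $\mathrm tF$ or of $\mathrm nF$. For every $\beta$ supported in $\RR\times\Omega$, continuity from $\RR\times\Omega$ gives $(\gamma,\tilde R\beta)=(\gamma,R\beta)=0$. This contradicts \eqref{eq:nonzero}. Hence $C_L=C_R$, and $\Omega$ is their interior.

Suppose finally that a component of the boundary carries different conditions in the two cavities. Then $R\beta=\tilde R\beta$ satisfies both. A scalar field vanishes there together with its normal derivative, and a Maxwell field has $\mathrm tF=0$ and $\mathrm nF=0$. In either case the extension by zero across that wall solves the field equations. By Holmgren's theorem $\tilde R\beta=0$ on $\RR\times\Omega$, again contradicting \eqref{eq:nonzero}.
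\end{proof}

\end{document}
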